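\documentclass[12pt]{amsart}
\usepackage[margin=3.0cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Graph}{Graph}
\DeclareMathOperator{\Ann}{Ann}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[A short proof of the Dirac splitting theorem]{Pure spinors and a short proof of\\ the splitting theorem for Dirac structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D18; 53D17}

\begin{abstract}
By a theorem of Blohmann, a Dirac structure near any point is the product of a tangent bundle and a Poisson structure, up to a gauge transformation by a closed 2-form vanishing at that point. We derive this from one identity of differential forms. Along the flow of a section of the Dirac structure, its pure spinor satisfies a linear differential equation with commuting coefficients, which is solved by an exponential. Restricting the solution to a submanifold gives the splitting, with formulas for the chart and the 2-form. The argument needs no induction, no linearization of vector fields, and no flows of Courant automorphisms. It also gives the splitting of presymplectic forms with removable singularities, without using Weinstein's splitting theorem.
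\end{abstract}

\maketitle

\section{Introduction}

Closed 2-forms, foliations, and Poisson bivectors are all examples of Dirac structures \cite{Courant}. Blohmann \cite[Thm.~3.2]{Blohmann} showed that locally every Dirac structure is assembled from these three. His theorem has since been reproved and extended in several ways \cite{BLM,FM,BBLM}. The proof given here starts from the following observation.

Let $\sigma$ be a closed 2-form, $X$ a vector field with flow $F_t$, and $\alpha = i_X\sigma$. Since $\Lie_X \sigma = d\alpha$, we have $F_1^*\sigma = \sigma + B$ with $B = \int_0^1 F_t^* d\alpha \, dt$, or equivalently
\begin{equation*}
 F_1^* e^{-\sigma} = e^{-B} \wedge e^{-\sigma} \,.
\end{equation*}
The form $B$ depends only on the section $X+\alpha$ of the graph of $\sigma$, and $e^{-\sigma}$ is the pure spinor of that graph. So the identity makes sense for an arbitrary Dirac structure. It turns out to remain true up to a positive factor, and it contains the splitting theorem.

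\subsection{Main results}

In Lemma~\ref{lem:flow} we prove the general identity $F_1^*\psi = e^{g} e^{-B} \wedge \psi$ for the pure spinor $\psi$ of a Dirac structure $L$. We apply it once, to a linear combination $x^i(X_i + \alpha_i)$ of sections of $L$ whose coefficients $x^i$ are treated as additional variables, and we restrict the initial points of the flow to a transversal $N$. The left side then becomes the spinor of $L$ in a chart $\phi: S \times N \hookrightarrow M$, and the right side becomes the spinor of a gauge transformed product. This yields the splitting
\begin{equation*}
 \phi^* L = e^{\omega}\bigl( TS \times \Graph(\Pi) \bigr)
\end{equation*}
of Theorem~\ref{thm:splitting}. One choice of the sections makes $\omega$ vanish at the base point, which is \cite[Thm.~3.2]{Blohmann}. Another makes $\Pi$ vanish there, which is \cite[Cor.~3.9]{Blohmann}. From the latter we deduce the description of removable presymplectic singularities \cite[Thm.~4.8]{Blohmann} as Theorem~\ref{thm:singular}.

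The theorems are due to Blohmann; what we offer is the proof. Its only analytic tools are the flow of one vector field and the inverse function theorem. Everything needed about spinors is proved in Sec.~\ref{sec:spinors}. The closest earlier argument is that of Frejlich and M\u{a}rcu\c{t} \cite{FM}, and our $\phi$ and $\omega$ are local versions of their spray construction. Appendix~\ref{sec:earlier} compares the proofs and gives the sources of the ingredients.

\subsection{Notation}

All objects are smooth, and repeated indices are summed. We write $W^\circ \subset T^*$ for the annihilator of a subspace $W \subset T$, and $\rho$ for the projection $TM \oplus T^*M \to TM$. A 2-form is identified with the map $X \mapsto i_X\omega$ and a bivector with the map $\alpha \mapsto i_\alpha \Pi$. The time-one flow of a vector field $X$ is written $\exp(X)$.

\section{Dirac structures and their spinors}

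\subsection{Dirac structures}
\label{sec:dirac}

For sections $a = X+\alpha$ and $b = Y+\beta$ of $TM \oplus T^*M$ let
\begin{equation*}
 \langle a,b \rangle := i_X\beta + i_Y\alpha \,,\qquad
 [a,b] := [X,Y] + \Lie_X\beta - i_Y d\alpha \,.
\end{equation*}
A \emph{Dirac structure} is an isotropic subbundle $L$ of rank $\dim M$ whose sections are closed under this bracket. Its pull-back by an open embedding $\phi$ is $\phi^*L := \{ Y + \phi^*\alpha \mid \phi_*Y + \alpha \in L\}$. The statement of the splitting theorem involves three standard constructions \cite{Courant,SW}. Let $L$ be an isotropic subbundle of rank $\dim M$.
\begin{itemize}
 \item[(D1)] For a closed 2-form $\omega$, the \emph{gauge transform} $e^\omega L := \{X + \alpha + i_X\omega \mid X+\alpha \in L\}$ is Dirac if and only if $L$ is.
 \item[(D2)] For a manifold $S$, the \emph{product} $TS \times L := \{ (Z,X) + (0,\alpha) \mid Z \in TS,\ X+\alpha \in L\}$ over $S \times M$ is Dirac if and only if $L$ is.
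 \item[(D3)] If $L \cap T_mM = 0$, then the projection $L \to T^*M$ is invertible near $m$, so that $L$ is there the graph of a bivector $\Pi$. This graph is Dirac if and only if $\Pi$ is Poisson.
\end{itemize}

\subsection{Pure spinors}
\label{sec:spinors}

The material of this subsection is classical linear algebra \cite{Chevalley,Gualtieri}. Elements of $TM \oplus T^*M$ act on forms of mixed degree by
\begin{equation*}
 (X+\alpha)\cdot\psi := i_X\psi + \alpha\wedge\psi \,.
\end{equation*}
For a nowhere vanishing form $\psi$ let $\Ann(\psi) := \{a \mid a\cdot\psi = 0\}$. This is isotropic, since $a\cdot b\cdot\psi + b\cdot a\cdot\psi = \langle a,b\rangle\psi$. If $L = \Ann(\psi)$ has rank $\dim M$, then $\psi$ is called a \emph{pure spinor} of $L$.

For a 2-form $\omega$ and the projection $\pr_M: S \times M \to M$ we have
\begin{equation}
\label{eq:rules}
 \Ann(e^{-\omega}\wedge\psi) = e^{\omega}\Ann(\psi) \,,\qquad
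 \Ann(\pr_M^*\psi) = TS \times \Ann(\psi) \,.
\end{equation}
These follow from the pointwise identities
\begin{align*}
 (X+\alpha+i_X\omega)\cdot(e^{-\omega}\wedge\psi) &= e^{-\omega}\wedge\bigl((X+\alpha)\cdot\psi\bigr) \,,\\
 \bigl((Z,X)+(\zeta,\alpha)\bigr)\cdot\pr_M^*\psi &= \zeta\wedge\pr_M^*\psi + \pr_M^*\bigl((X+\alpha)\cdot\psi\bigr) \,,
\end{align*}
where the last two terms cannot cancel because their degrees along $S$ differ.

\begin{Proposition}
\label{prop:line}
Every Dirac structure $L$ has a pure spinor $\psi$ in a neighborhood of each point. Every form annihilated by $L$ is there of the form $f\psi$ for a smooth function $f$.
\end{Proposition}

\begin{proof}
Fix $m \in M$ and let $W = \rho(L_m)$. By isotropy, setting $\varepsilon(X,Y) := i_Y\alpha$ for $X+\alpha \in L_m$ and $Y \in W$ gives a well-defined 2-form on $W$. Extend it to $T_mM$. Then $e^{-\varepsilon}L_m$ is contained in $W \oplus W^\circ$, hence equal to it by dimension. The forms annihilated by $W$ are those in $\wedge^\bullet W^\circ$, and among these $W^\circ$ annihilates exactly $\wedge^{\mathrm{top}}W^\circ$. By Eq.~\eqref{eq:rules}, the forms annihilated by $L_m$ therefore make up the line $e^{-\varepsilon}\wedge(\wedge^{\mathrm{top}}W^\circ)$.

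These lines are the kernel of a bundle map $\wedge^\bullet T^*M \to L^*\otimes\wedge^\bullet T^*M$ of constant rank, so they form a smooth line bundle. Let $\psi$ be a local frame of it. Then $\Ann(\psi)$ is isotropic and contains $L$, so it equals $L$.
\end{proof}

\section{The splitting theorem}

\subsection{Statement of the theorem}

\begin{Theorem}[Blohmann]
\label{thm:splitting}
Let $L$ be a Dirac structure on $M$ and $m \in M$. There are an open embedding $\phi: S\times N \hookrightarrow M$ with $\phi(s,n) = m$, a closed 2-form $\omega$ on $S \times N$, and a Poisson bivector $\Pi$ on $N$ such that
\begin{equation}
\label{eq:splitting}
 \phi^*L = e^{\omega}\bigl(TS\times\Graph(\Pi)\bigr) \,.
\end{equation}
Moreover, either one of the following conditions can be imposed:
\begin{itemize}
 \item[(a)] $\omega$ vanishes at $(s,n)$.
 \item[(b)] $\Pi$ vanishes at $n$.
\end{itemize}
\end{Theorem}

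\subsection{A lemma}

\begin{Lemma}
\label{lem:flow}
Let $L$ be a Dirac structure with pure spinor $\psi$, let $X+\alpha$ be a section of $L$, and let $F_t$ be the flow of $X$. On the open set where $F_1$ is defined there is a function $g$ such that
\begin{equation}
\label{eq:flow}
 F_1^*\psi = e^{g}\, e^{-B}\wedge\psi \,,\qquad B := \int_0^1 F_t^* d\alpha\,dt \,.
\end{equation}
\end{Lemma}

\begin{proof}
Let $D$ be the operator $\chi \mapsto \Lie_X\chi + d\alpha\wedge\chi$ on forms. For every section $b = Y+\beta$ of $L$, the Leibniz rules for $\Lie_X$ and $i_Y$ give
\begin{equation*}
 D(b\cdot\psi) - b\cdot D\psi
 = i_{[X,Y]}\psi + (\Lie_X\beta - i_Y d\alpha)\wedge\psi
 = [X+\alpha, b]\cdot\psi \,.
\end{equation*}
Both $b$ and $[X+\alpha,b]$ annihilate $\psi$, so $b\cdot D\psi = 0$. By Prop.~\ref{prop:line} we have $D\psi = f\psi$ for some function $f$, that is, $\Lie_X\psi = (f - d\alpha)\wedge\psi$. Hence
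\begin{equation*}
 \frac{d}{dt}F_t^*\psi = \eta_t\wedge F_t^*\psi \,,\qquad \eta_t := F_t^*(f - d\alpha) \,.
\end{equation*}
The forms $\eta_t$ are even, so they commute with all forms. Therefore $e^{-\int_0^t\eta_u du}\wedge F_t^*\psi$ has zero $t$-derivative. Comparing $t=0$ with $t=1$ gives Eq.~\eqref{eq:flow} with $g = \int_0^1F_t^*f\,dt$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:splitting}}

Let $W := L\cap T_mM$ in case (a) and $W := \rho(L_m)$ in case (b). Choose local sections $X_i+\alpha_i$ of $L$, $1 \leq i \leq k$, such that the vectors $X_i(m)$ are a basis of $W$. In case (a) we have $W \subset L_m$, so we can and do take $\alpha_i(m) = 0$. Let $N$ be a submanifold through $m$ with $T_mM = W\oplus T_mN$. After shrinking $M$, these sections and a pure spinor $\psi$ of $L$ are defined on all of $M$.

\smallskip\noindent\emph{The chart.}
The Dirac structure $T\bbR^k\times L$ on $\bbR^k\times M$ has the pure spinor $\pr_M^*\psi$ and the section
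\begin{equation*}
 X+\alpha := x^iX_i + x^i\alpha_i \,,
\end{equation*}
where $x^i$ are the coordinates of $\bbR^k$. The flow of $X$ is $F_t(x,y) = \bigl(x,\exp(t x^iX_i)(y)\bigr)$. It fixes $(s,n) := (0,m)$, so near this point it is defined up to time 1. For a small ball $S \subset \bbR^k$ around $0$ and small $N$ we can therefore define
\begin{equation*}
 \phi := \pr_M\circ F_1|_{S\times N} \,,\qquad \phi(x,y) = \exp(x^iX_i)(y) \,.
\end{equation*}
The differential of $\phi$ at $(0,m)$ is the isomorphism $(u,v)\mapsto u^iX_i(m)+v$. After shrinking $S$ and $N$, the map $\phi$ is an open embedding.

\smallskip\noindent\emph{The splitting.}
Apply Lemma~\ref{lem:flow} to $X+\alpha$ and $\pr_M^*\psi$, and pull Eq.~\eqref{eq:flow} back to the submanifold $S\times N\subset\bbR^k\times M$. The result is
\begin{equation}
\label{eq:factor}
 \phi^*\psi = e^{g}\,e^{-\omega}\wedge\pr_N^*\psi_N \,,
\end{equation}
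where $\psi_N$ is the pull-back of $\psi$ to $N$ and $\omega$ is the pull-back of the closed form $B$ to $S \times N$. The left side vanishes nowhere, so neither does $\psi_N$. Taking annihilators and using Eq.~\eqref{eq:rules}, we get
\begin{equation}
\label{eq:product}
 \phi^*L = e^{\omega}(TS\times L_N) \,,\qquad L_N := \Ann(\psi_N) \,.
\end{equation}
In particular, the kernel $L_N$ has constant rank $\dim N$, so it is a subbundle. By (D1) and (D2) it is a Dirac structure.

\smallskip\noindent\emph{The base point.}
In case (a), the form $d\alpha = dx^i\wedge\alpha_i + x^id\alpha_i$ vanishes at the fixed point $(0,m)$ of the flow. Hence so do all $F_t^*d\alpha$, and so does $\omega$. By Eq.~\eqref{eq:product}, $L\cap T_mM \cong T_0S\oplus(L_N\cap T_mN)$. The left side has dimension $k = \dim S$, so $L_N\cap T_mN = 0$.

In case (b), Eq.~\eqref{eq:product} gives $\rho(L_m)\cong T_0S\oplus\rho\bigl((L_N)_m\bigr)$. Again the left side has dimension $k$, so $(L_N)_m = T_m^*N$.

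In both cases (D3) shows that, after shrinking $N$, $L_N$ is the graph of a Poisson bivector $\Pi$. In case (b) it vanishes at $m$. \qed

\begin{Remark}
\label{rmk:tubular}
The same argument gives the normal form of \cite{BLM,FM} along a whole embedded submanifold $N$ with $TN+\rho(L)|_N = TM|_N$. Choose finitely many global sections $X_i + \alpha_i$, $1 \leq i \leq r$, that span $L$. The bundle map $\bbR^r\times N\to TM|_N/TN$ induced by $(x,y) \mapsto x^iX_i(y)$ is surjective. Let $\nu$ be a complement of its kernel, which is a copy of the normal bundle, and use $\nu\subset\bbR^r\times M$ in place of $S\times N$. Then $\phi$ is the identity on the zero section and has invertible differential along it, so it embeds a neighborhood of the zero section. Neither $\phi$ nor $\omega$ depends on a spinor, and Eq.~\eqref{eq:factor} holds near each point of the zero section. So near the zero section $e^{-\omega}\phi^*L$ is the pull-back of $L_N$ to $\nu$, that is, it equals $TS\times L_N$ in local trivializations.
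\end{Remark}

\section{Presymplectic forms with removable singularities}

Let $M_\sing\subset M$ be closed with dense complement, and let $\sigma$ be a closed 2-form on $M\setminus M_\sing$. Following \cite{Blohmann}, a singularity of $\sigma$ at $m\in M_\sing$ is called \emph{removable} if the closure of $\Graph(\sigma)$ is a Dirac structure near $m$.

\begin{Theorem}[Blohmann]
\label{thm:singular}
A singularity of $\sigma$ at $m$ is removable if and only if there are a neighborhood $U$ of $m$ and a closed 2-form $\sigma_\reg$ on $U$ such that $\sigma_\sing := \sigma-\sigma_\reg$ has the following properties:
\begin{itemize}
 \item[(i)] $\ker\sigma_\sing$ extends to a subbundle $K\subset TU$.
 \item[(ii)] There is a Poisson bivector $\Pi$ on $U$ with $\sigma_\sing\Pi\sigma_\sing = \sigma_\sing$ and $\Pi\sigma_\sing\Pi = \Pi$ on $U\setminus M_\sing$.
\end{itemize}
In that case one can arrange that $\Pi$ vanishes on the leaf through $m$ of the extended Dirac structure on $U$.
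\end{Theorem}

\begin{proof}
Let the singularity be removable and let $L$ be the closure of the graph. Apply Theorem~\ref{thm:splitting}(b), identify $U := \phi(S \times N)$ with $S\times N$, and set $\sigma_\reg := \omega$. Outside $M_\sing$ we have $\Graph(\sigma_\sing) = TS\times\Graph(\Pi)$. This means that $\Pi$ is invertible there and that $\sigma_\sing = 0\oplus\Pi^{-1}$ on $TS\oplus TN$. So (i) holds with $K = TS$, and (ii) holds with the bivector $0\oplus\Pi$. Since $\rho(L) = TS\oplus\im\Pi$ and $\Pi$ vanishes at $n$, the leaf through $m$ is $S\times\{n\}$, and $0\oplus\Pi$ vanishes on it.

Conversely, assume (i) and (ii). Then
\begin{equation*}
 L' := \{Z+\Pi\beta+\beta \mid Z\in K,\ \beta\in K^\circ\}
\end{equation*}
is a subbundle of rank $\dim M$ over $U$. Outside $M_\sing$ we have $K^\circ = \im\sigma_\sing$, so (ii) gives $\sigma_\sing(Z+\Pi\beta) = \beta$, and hence $L' = \Graph(\sigma_\sing)$. The subbundle $e^{\sigma_\reg}L'$ thus agrees with $\Graph(\sigma)$ over a dense open subset of $U$. It is therefore the closure of this graph over $U$, and it is isotropic and involutive by continuity.
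\end{proof}

\begin{Example}
The guiding example of \cite{Blohmann} is $\sigma = dq^i\wedge dp_i+|q|^{-2}dq^1\wedge dq^2$ on $T^*\bbR^2$. Take $m = 0$, the zero section as $N$, and the sections $\frac{\partial}{\partial p_i}-dq^i$. Then $F_t(x,q,p) = (x,q,p+tx)$ and $d\alpha = dq^i\wedge dx^i$. So $\phi$ identifies $x$ with $p$, and the construction returns $\sigma_\reg = dq^i\wedge dp_i$ and $\sigma_\sing = |q|^{-2}dq^1\wedge dq^2$.
\end{Example}

\appendix

\section{The earlier proofs}
\label{sec:earlier}

Blohmann \cite{Blohmann} argues by induction on $\dim(L\cap T_mM)$. Each step straightens a vector field, constructs a gauge transformation, and solves a matrix differential equation for an invariant frame of $L$. Case (b) is then deduced from Weinstein's splitting theorem \cite{Weinstein}. A factorization of the spinor like Eq.~\eqref{eq:factor} appears in \cite[Rem.~3.11]{Blohmann} as a consequence of the theorem; here the implication is reversed. Lima \cite{Lima} has recently treated Courant algebroids by splitting off one direction at a time as well.

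Bursztyn, Lima, and Meinrenken \cite{BLM} choose a section of $L$ whose vector part is Euler-like, and linearize this vector field by a Moser-type argument. They then lift its flow to automorphisms of $TM\oplus T^*M$ preserving $L$ and pass to the limit in which the flow retracts onto $N$. The method is recast in terms of deformation spaces in \cite{BBLM}. These papers also cover other geometric structures and group actions, which we do not consider. In our proof the chart comes from the inverse function theorem, and there is no limit to take.

Frejlich and M\u{a}rcu\c{t} \cite{FM} use a spray on the total space of $L$ to construct a self-dual pair, from which they derive the normal form around a transversal. Their 2-form is an average over the flow of the spray, as in the symplectic realizations of Crainic and M\u{a}rcu\c{t} \cite{CM}. Our vector field $x^iX_i$ and our form $B$ are taken from this circle of ideas. The map $(x,y)\mapsto\exp(x^iX_i)(y)$ is also familiar from singular foliations \cite{AS}. The route through \cite{FM} relies on the integration of sections to Courant automorphisms, on the invariance of a Dirac structure under these, and on the calculus of backward images of Dirac structures under transverse maps. In our proof a scalar integrating factor replaces the first two, and the ordinary pull-back of forms replaces the third.

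Frejlich and Mart\'inez Torres \cite[Thm.~C]{FMT} obtain a version of the splitting from their theory of concurring Dirac structures. That statement imposes no condition at the base point, and the condition is a substantial part of the theorem. Without it, whenever $\dim\rho(L_m)$ is even, a suitable constant 2-form $\omega$ satisfies $e^{-\omega}L\cap T_mM = 0$, so that Eq.~\eqref{eq:splitting} holds by (D3) with $S$ a point. With condition (a), the theorem applied to $L = E\oplus E^\circ$ for an involutive subbundle $E \subset TM$ gives the Frobenius theorem.

Finally, the equation $D\psi = f\psi$ in the proof of Lemma~\ref{lem:flow} expresses the well-known module structure of the spinor line over $L$ \cite{Gualtieri,ABM}. The lemma itself is the spinor form of the fact, used in \cite{BLM,FM}, that the flow of a section preserves $L$ up to a gauge transformation. The step we have not found in the literature is to restrict this identity of forms to $S\times N$ and read off the splitting theorem from it.

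\end{document}
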